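\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{THEOREM}
\newtheorem{lem}{LEMMA}
\theoremstyle{definition}
\newtheorem{rem}{REMARK}

\newcommand{\infspec}{\operatorname{inf\,spec}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\as}{\sqrt{\alpha}}
\newcommand{\so}{\Sigma_\alpha}

\begin{document}

\title[Enhanced binding from a commutation relation]
{Enhanced binding in non-relativistic QED from a commutation relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hainzl, Vougalter, and Vugalter
that a spinless particle coupled to the photon field has a ground state
in potential wells slightly too shallow to bind the uncoupled particle.
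The binding inequality follows from one commutation relation and holds
for every $\al>0$. The argument needs no expansion of the self-energy,
no fiber decomposition, and no zero-energy resonance.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A charged particle cannot move without dragging its photon field along.
It therefore behaves like a heavier particle, and heavier particles are
easier to trap. This is seen most sharply at the threshold of binding.
For a short-range well $V\leq0$ in three dimensions, $-\Delta+\be V$ has
a negative eigenvalue exactly when $\be$ exceeds a critical value
$\be_0>0$. One speaks of enhanced binding if the corresponding
Pauli--Fierz operator has a ground state already for some $\be<\be_0$.

Griesemer, Lieb, and Loss \cite{GLL} reduced the existence of a ground
state to an inequality: the potential must push the energy strictly
below the self-energy of the free particle. They verified this for
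$\be>\be_0$. Hiroshima and Spohn \cite{HS} established enhanced binding
in the dipole approximation at large coupling. For the full model it was
first proved by Hainzl, Vougalter, and Vugalter \cite{HVV}, for small
values of the fine structure constant $\al$. They compute the self-energy
up to $O(\al^3)$ and compare it with the energy of a state built from the
zero-energy resonance of $-\Delta+\be_0V$; see also \cite{CH,CEH}.

Chen, Vougalter, and Vugalter \cite{CVV} found a short variational
argument that starts from a ground state of the free operator at total
momentum zero; see also \cite{BLV}. The existence of that ground state
is, however, a substantial theorem \cite{Ch,HaS}. K\"onenberg and Matte
\cite{KM} avoided it and treated all $\al>0$, for a particle with spin
and a large class of potentials. They work with minimizing sequences of
the fiber Hamiltonians, along which they prove uniform estimates, and
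they use higher order bounds and the convergence of Schr\"odinger
eigenfunctions to threshold states.

Our aim is a proof of the theorem of \cite{HVV} that needs none of these
tools. In \cite{CVV} the gain in energy is a matrix element of the
operator $v=p+\as A$ between the free ground state and a second vector.
We replace the ground state by an approximate minimizer $\Phi$ in the
full Hilbert space, and take $\Pi\Phi$ as the second vector, where $\Pi$
is the field conjugate to $A$. In the Coulomb gauge
$\sum_j[v_j,\Pi_j]$ is a nonzero multiple of the identity. The gain is
thus an explicit number, \emph{the same for every} $\Phi$, and nothing
has to be known about the structure of the low-energy states.

Several ingredients are borrowed. Trial states made of a function $f$
and its gradient go back to \cite{HVV,CVV}, the use of approximate
minimizers in this problem to \cite{KM}, and the average over
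translations to \cite[Theorem~3.1]{GLL}. Our trial state can be read as
the first order of the Pauli--Fierz dressing $x\mapsto x+\eta\Pi$
familiar from the dipole approximation. The constant part of the
commutator of $v$ with a field operator, together with transversality,
was recently used by Futakuchi \cite{Fu} to bound the effective mass,
starting from the ground state at total momentum zero. What we add is
that this mechanism works for approximate minimizers and gives the
binding inequality directly.

\section{MAIN RESULTS}

Let $\Hh=L^2(\R^3)\otimes\F$, where $\F$ is the photon Fock space with
the canonical operators $a_\lambda(k)$, $a^*_\lambda(k)$, $\lambda=1,2$.
Scalar products are antilinear in the first argument. For a one-photon
function $g=g^\lambda(k)$ we write
\begin{equation}
\phi(g)=\sum_{\lambda=1,2}\int_{\R^3}
\Big[g^\lambda(k)e^{ikx}a_\lambda(k)
+\overline{g^\lambda(k)}e^{-ikx}a^*_\lambda(k)\Big]dk .
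\end{equation}
Fix a cutoff $\Lambda>0$, let $\chi$ be the indicator function of
$[0,\Lambda]$, and let $\varepsilon_1(k),\varepsilon_2(k)\in\R^3$ be
orthonormal and perpendicular to $k$. We put
\begin{equation}
G^\lambda(k)=\frac{\chi(|k|)}{2\pi|k|^{1/2}}\,\varepsilon_\lambda(k),
\qquad
\kappa=\sum_{j=1}^3\|G_j\|^2=\frac{\Lambda^2}{\pi},
\end{equation}
and define the vector potential and its conjugate field by
\begin{equation}
A_j=\phi(G_j),\qquad \Pi_j=\phi(-iG_j),\qquad j=1,2,3 .
\end{equation}
With $p=-i\nabla_x$ and
$H_f=\sum_\lambda\int|k|a^*_\lambda(k)a_\lambda(k)\,dk$, the free
particle has the Hamiltonian
\begin{equation}
T=v^2+H_f,\qquad v=p+\as A ,
\end{equation}
and the self-energy $\so=\infspec T\geq0$.

The operator $T$ is self-adjoint on the domain of $p^2+H_f$ and
essentially self-adjoint on every core of $p^2+H_f$. For small $\al$
this is an application of the Kato--Rellich theorem; for all $\al$ see
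\cite{Hi,HH}, or \cite{Ku} for a short proof. We use the core $\Cc$ of
vectors with finitely many photons whose wave functions have bounded
support in the momenta of the particle and of the photons. It is
invariant under $p$, $H_f$, and all fields $\phi(g)$ that occur below.
For $\Phi\in\Cc$ let
\begin{equation}\label{norm}
\|\Phi\|_T^2=\big(\Phi,[T+1]\Phi\big)
=\sum_{l=1}^3\|v_l\Phi\|^2+\|H_f^{1/2}\Phi\|^2+\|\Phi\|^2 .
\end{equation}

As in \cite{HVV}, the potential $V\not\equiv0$ is continuous, radial,
non-positive, and compactly supported. We set
\begin{equation}
h_\be=-\Delta+\be V,\qquad {\bf H}_\be=T+\be V(x).
\end{equation}
The critical value $\be_0\in(0,\infty)$ is the largest $\be$ with
$h_\be\geq0$. Like the earlier proofs, ours relies on the criterion of
\cite[Theorem~2.1]{GLL}, taken for one particle and $g$-factor zero:
\emph{for any $\al,\Lambda>0$, the bottom of the spectrum of
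${\bf H}_\be$ is an eigenvalue provided that}
\begin{equation}\label{crit}
\infspec{\bf H}_\be<\so .
\end{equation}

The following statement contains all the information about the free
particle that is needed to verify (\ref{crit}).

\begin{thm}[Approximate ground states of the free particle]\label{free}
Let $\al>0$. There is a constant $K>0$ such that for every
$\delta\in(0,1]$ one can find a normalized $\Phi\in\Cc$ with
$(\Phi,T\Phi)\leq\so+\delta$ and
\begin{gather}
\sum_{j=1}^3\Im(v_j\Phi,\Pi_j\Phi)=\as\,\kappa, \label{gain}\\
\sum_{j=1}^3\|\Pi_j\Phi\|_T^2\leq K. \label{cost}
\end{gather}
\end{thm}

Adding a small multiple of $\Pi\Phi$ to a trial state lowers the energy
to first order by (\ref{gain}), while (\ref{cost}) controls the second
order. This gives the main result.

\begin{thm}[Enhanced binding]\label{mt}
Let $\al>0$. There is $\be_1(\al)<\be_0$ such that (\ref{crit}) holds,
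and hence ${\bf H}_\be$ has a ground state, whenever $\be>\be_1(\al)$.
\end{thm}

For small $\al$ this is \cite[Theorem~2]{HVV}. The expansion of $\so$
that serves as a tool in that paper is neither used nor reproved here.

\begin{rem}
The proof gives $\be_1(\al)=(1-\gamma)\be_0$ with
\begin{equation}\label{gamma}
\gamma=\min\Big\{\frac12,\ \frac{4\al\kappa^2}{3K(1+M)}\Big\},
\qquad M=4\be_0\|V\|_\infty .
\end{equation}
For $\al\leq1$ the constant $K$ can be chosen to depend on $\Lambda$
only. The threshold is then lowered by at least a constant times $\al$,
which is the order found in \cite{CEH,BLV}.
\end{rem}

\section{Proof of Theorem \ref{free}}

Since $\so$ lies in the spectrum of $T$ and $\Cc$ is a core, there is a
normalized $\Phi\in\Cc$ with $\|(T-\so)\Phi\|\leq\delta$. Then
$(\Phi,T\Phi)\leq\so+\delta$ and $\|(T+1)\Phi\|\leq\so+2$. We show that
any such $\Phi$ satisfies (\ref{gain}) and (\ref{cost}).

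\subsection{The commutator}
The canonical commutation relations give, on $\Cc$,
\begin{equation}\label{comm}
\begin{split}
B_{lj}:=i[v_l,\Pi_j]&=\phi(k_lG_j)-2\as\,(G_l,G_j),\\
[H_f,\Pi_j]&=i\phi(|k|G_j).
\end{split}
\end{equation}
Because $k\cdot G^\lambda(k)=0$, the field drops out of the trace:
\begin{equation}\label{trace}
\sum_{j=1}^3B_{jj}=-2\as\,\kappa .
\end{equation}
Since $(\Phi,B_{jj}\Phi)=-2\Im(v_j\Phi,\Pi_j\Phi)$, this proves
(\ref{gain}).

\subsection{The energy bound}
The operators $v_l$, $\Pi_j$, $B_{lj}$, and $\phi(|k|G_j)$ are symmetric
on $\Cc$. Each of them, call it $X$, obeys $\|X\Xi\|\leq C\|\Xi\|_T$ for
all $\Xi\in\Cc$. This follows from (\ref{norm}) and the standard
estimate
\begin{equation}
\|\phi(g)\Xi\|\leq2\,\big\||k|^{-1/2}g\big\|\,\|H_f^{1/2}\Xi\|
+\|g\|\,\|\Xi\| .
\end{equation}
Now take $\Xi=\Pi_j\Phi$ and commute $T+1$ past $\Pi_j$. By
(\ref{comm}),
\begin{multline}
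\|\Xi\|_T^2=\big(\Xi,[T+1]\Pi_j\Phi\big)
=\big(\Pi_j\Xi,[T+1]\Phi\big)+i\big(\phi(|k|G_j)\Xi,\Phi\big)\\
-i\sum_{l=1}^3\Big[(v_l\Xi,B_{lj}\Phi)+(B_{lj}\Xi,v_l\Phi)\Big].
\end{multline}
As $\|\Phi\|\leq\|\Phi\|_T\leq\|(T+1)\Phi\|$, the right side is at most
$C'\|\Xi\|_T\|(T+1)\Phi\|$. Hence $\|\Pi_j\Phi\|_T\leq C'(\so+2)$, which
is (\ref{cost}) with $K=3C'^2(\so+2)^2$.

For $\al\leq1$ this $K$ is bounded in terms of $\Lambda$ alone. Indeed,
$C$ depends on $\al$ only through the constant term of $B_{lj}$, and
testing $T$ with states without photons gives $\so\leq\al\kappa$. \qed

\section{Proof of Theorem \ref{mt}}

Define $\gamma$ and $M$ by (\ref{gamma}) and let $\be_1=(1-\gamma)\be_0$.
Since ${\bf H}_\be$ decreases with $\be$, it is enough to prove
(\ref{crit}) for $\be_1<\be\leq\be_0$. Suppose that it fails for such a
$\be$. The operator $T$ is invariant under joint translations of the
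particle and the field, so that
\begin{equation}\label{pos}
T-\so+\be V(x-y)\geq0\qquad\text{for every }y\in\R^3 .
\end{equation}
We claim that then, for every real radial $f\in H^2(\R^3)$ and every
$\eta\in\R$,
\begin{equation}\label{key}
0\leq(f,h_\be f)-\tfrac43\eta\as\,\kappa\|\nabla f\|^2
+\tfrac13\eta^2K\big(\|\nabla f\|^2+\|\Delta f\|^2\big).
\end{equation}

By continuity in $H^2$ we may assume that $\hat f$ has bounded support.
Take $\Phi$ from Theorem~\ref{free}, put
\begin{equation}
f_0=f,\quad \Phi_0=\Phi,\qquad
f_j=\eta\,\partial_jf,\quad \Phi_j=\Pi_j\Phi\quad(j=1,2,3),
\end{equation}
and consider the trial states
\begin{equation}
\Psi_y=\sum_{a=0}^3f_a(x-y)\Phi_a\in\Cc,\qquad y\in\R^3 .
\end{equation}
They satisfy
\begin{equation}
v_l\Psi_y=\sum_{a=0}^3
\Big[f_a(x-y)\,v_l\Phi_a-i(\partial_lf_a)(x-y)\,\Phi_a\Big].
\end{equation}
We evaluate (\ref{pos}) in $\Psi_y$ and integrate over $y$. Every term
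factorizes, because
\[
\int\big(u(x-y)\Xi,\,u'(x-y)\Xi'\big)\,dy=(u,u')\,(\Xi,\Xi')
\]
for $u,u'\in L^2(\R^3)$ and $\Xi,\Xi'\in\Hh$. The result is
\begin{multline}\label{avg}
0\leq\sum_{a,b=0}^3\Big[(f_a,h_\be f_b)(\Phi_a,\Phi_b)
+(f_a,f_b)\big(\Phi_a,[T-\so]\Phi_b\big)\Big]\\
+2\sum_{l=1}^3\sum_{a,b=0}^3(f_a,\partial_lf_b)\,\Im(v_l\Phi_a,\Phi_b).
\end{multline}

The function $f_0$ is even in each coordinate, while $f_j$ is odd in
$x_j$ and even in the other two. So only the terms with $a=b$ survive in
the first line of (\ref{avg}), and only those with $\{a,b\}=\{0,l\}$ in
the second. Moreover, $f$ being radial,
\[
\|\partial_jf\|^2=\tfrac13\|\nabla f\|^2,\qquad
\|\nabla\partial_jf\|^2=\tfrac13\|\Delta f\|^2 .
\]
In particular
$(f_l,\partial_lf_0)=-(f_0,\partial_lf_l)=\frac13\eta\|\nabla f\|^2$.
Since $v_l$ is symmetric, the second line of (\ref{avg}) equals
\begin{equation}
-\tfrac43\eta\|\nabla f\|^2\sum_{l=1}^3\Im(v_l\Phi,\Pi_l\Phi)
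=-\tfrac43\eta\as\,\kappa\|\nabla f\|^2
\end{equation}
by (\ref{gain}). In the first line, the term $a=b=0$ is at most
$(f,h_\be f)+\delta\|f\|^2$. As $V\leq0$ and $\so\geq0$, the term
$a=b=j$ is at most
\begin{equation}
\tfrac13\eta^2\big(\|\nabla f\|^2+\|\Delta f\|^2\big)\|\Pi_j\Phi\|_T^2 .
\end{equation}
Summing with the help of (\ref{cost}) and letting $\delta\to0$, we
obtain (\ref{key}).

Finally, let $\be'=\be/(1-\gamma)\in(\be_0,2\be_0]$. By Lemma~\ref{aux}
in the Appendix there is a real radial $f\in H^2(\R^3)$ with
$(f,h_{\be'}f)<0$ and $\|\Delta f\|^2\leq M\|\nabla f\|^2$. With this
$f$ and $\eta=2\as\,\kappa/[K(1+M)]$, inequality (\ref{key}) gives
\begin{equation}
0\leq(f,h_\be f)-\gamma\|\nabla f\|^2=(1-\gamma)(f,h_{\be'}f)<0 .
\end{equation}
This contradiction proves (\ref{crit}), and with it the theorem. \qed

\appendix

\section{Auxiliary Lemma}

A bound of the following type is also used in \cite{HVV,CVV}. As in
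\cite{BLV}, we read it off the eigenvalue equation.

\begin{lem}\label{aux}
For $\be_0<\be'\leq2\be_0$ there is a real radial $f\in H^2(\R^3)$ with
\begin{equation}
(f,h_{\be'}f)<0,\qquad
\|\Delta f\|^2\leq4\be_0\|V\|_\infty\|\nabla f\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Since $\be'>\be_0$, the operator $h_{\be'}$ has a lowest eigenvalue
$-e<0$. This eigenvalue is simple and has a positive eigenfunction $f$
\cite[Theorem~11.8]{LL}, which is therefore radial. From
$(-\Delta+e)f=-\be'Vf$ we get
\[
\|\Delta f\|^2\leq\|(-\Delta+e)f\|^2=\be'^2\|Vf\|^2
\leq4\be_0^2\|V\|_\infty(f,|V|f),
\]
and $\be_0(f,|V|f)\leq\|\nabla f\|^2$ because $h_{\be_0}\geq0$.
\end{proof}

\end{document}
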